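\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Len}{Len}
\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Upper bounds on packing density for flexible tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2002, R. Kusner conjectured that flexible tubes of unit radius cannot fill more of $\R^3$ than straight ones do, namely the fraction $\pi/\sqrt{12}$, and he asked for any general bound below $1$. This paper adapts the method of Dirichlet slices to curved axes and shows that every packing by such tubes has density at most $13/14$. It proves the sharp bound $\pi/\sqrt{12}$ whenever each axis is either a round circle, of any admissible size, or has radius of curvature at least $\sqrt{8/5}=1.264\ldots$\,. The conjecture stays open for non-circular axes whose radius of curvature drops to between $1$ and this value.
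\end{abstract}

\maketitle

\section{Introduction}

A. Bezdek and W. Kuperberg \cite{BK} proved that congruent infinite circular cylinders pack $\R^3$ with density at most $\pi/\sqrt{12}=0.9068\ldots$\,. The \emph{spaghetti-O's conjecture} of R. Kusner \cite[Conjecture 2.2]{RK} asserts that this bound survives when the cylinders may bend, close up and link. The same note asks for an estimate better than $1$ that is valid for all such packings. The conjecture is still listed as open in recent work on ropelength \cite[\S2.11]{Klotz}.

Curved tubes can be packed densely \cite{GJT,RK,Starostin}, but the upper bounds in the literature concern convex bodies \cite{BK,FTK,WK,WK2}. The closest is the bound of W. Kusner \cite{WK} for long finite cylinders. It is remarked there that weaker bounds for tubes follow by inscribing cylinders. The inscribed cylinders must be about a hundred radii long, so this applies only to tubes that are almost straight.

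This paper answers the request for a general estimate in $\R^3$, with the bound $13/14=0.9285\ldots$\,. It also proves the conjecture for all round tori and all tubes with bending radius at least $\sqrt{8/5}$, in any mixture. Since a unit tube can bend with radius as small as $1$, this falls short of the whole conjecture.

\subsection{Synopsis}
The plan comes from \cite{BK} and \cite{WK}: slice the Dirichlet cells perpendicular to the axes, truncate the slices at a fixed radius, and charge a bounded error to each end of an axis. For curved axes the slices cannot be estimated one at a time. A straight tube encircled by a tight ring has a slice of area $\pi$, well below $\sqrt{12}$.

To let the slices exchange volume, replace the axes by a fine finite sample. The slices then appear as the faces between the Dirichlet cells of neighboring points. The divergence theorem moves any shortage of volume from the faces to the edges. An inequality for triangles disposes of it there and gives $13/14$. For the sharp bound, a second integration moves the shortage to the vertices. It could persist only where three or four strands crowd together as tightly as balls, and curves cannot do this except at their ends.

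That a calibration might prove the conjecture was suggested in \cite[\S3]{RK}. Comparing volume with solid angle, and transferring it between adjacent cells, are standard devices for sphere packings \cite{Rogers,Hales}.

\subsection{Objects considered}
A \emph{thick link} is a closed set $L\subset\R^3$ which is a one-dimensional $C^{1,1}$ submanifold without boundary, and in which any three distinct points have circumradius at least $1$. This is the usual definition \cite{GM,CKS}, and it expresses that the open unit normal disks are pairwise disjoint. It forces the curvature to be at most $1$. All curvature bounds are meant almost everywhere. There may be infinitely many components, each closed or bi-infinite. The \emph{arc distance} between two points is measured along $L$, and is infinite for points on different components.

A \emph{piece} of $L$ is a subset $X$, consisting of finitely many disjoint compact arcs and closed curves, which contains every arc of $L$ of length at most $4$ with both endpoints in $X$. The endpoints of its arc components are the \emph{ends} of $X$. A link or a piece is \emph{gentle} if each of its components is a round circle or has curvature at most $\sqrt{5/8}$.

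\subsection{Packings and densities}
Write $B_x(R)$ for the closed ball with center $x$ and radius $R$, and $N_s(X)$ for the closed $s$-neighborhood of $X$. The tubes about $L$ fill $N_1(L)$. Put
$$\rho(L,R)=\sup_{x\in\R^3}\frac{\Vol\big(N_1(L)\cap B_x(R)\big)}{\Vol B_x(R)},\qquad
\rho^+(L)=\limsup_{R\to\infty}\rho(L,R).$$
The conjecture for $\R^3$ states that $\rho^+(L)\le\pi/\sqrt{12}$.

\section{The Main Results}

\begin{theorem}\label{general}
Every piece $X$ of a thick link satisfies
$$\Vol N_{2/\sqrt3}(X)\ge\frac{14\pi}{13}\Len(X).$$
\end{theorem}

\begin{theorem}\label{sharp}
Every gentle piece $X$ of a thick link satisfies
$$\Vol N_{\sqrt{8/5}}(X)\ge\sqrt{12}\,\Len(X).$$
\end{theorem}

The two proofs share Sections \ref{setup} and \ref{faces}, and are completed in Sections \ref{gensec} and \ref{sharpsec} respectively.

\begin{corollary}\label{density}
Every thick link $L$ satisfies $\rho(L,R)\le\frac{13}{14}(1+5/R)^3$. If $L$ is gentle, then $\rho(L,R)\le\frac{\pi}{\sqrt{12}}(1+5/R)^3$. In particular,
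$$\rho^+(L)\le\frac{13}{14}\ \text{ for all }L,\qquad \rho^+(L)\le\frac{\pi}{\sqrt{12}}\ \text{ for gentle }L.$$
\end{corollary}

\begin{proof}
Add to $L\cap B_x(R+1)$ all its complementary arcs in $L$ of length at most $4$. The result has finitely many components, because $L$ has locally finite length. Discarding isolated points leaves a piece $X\subset B_x(R+3)$, which is gentle if $L$ is. Up to a null set, $N_1(L)\cap B_x(R)$ is covered by the unit normal disks of $X$, and these sweep out volume $\pi\Len(X)$. The neighborhoods in both theorems lie in $B_x(R+5)$.
\end{proof}

\section{Set Up}\label{setup}

Fix a piece $X\subset L$ with $n$ ends. It suffices to prove each theorem after dilating by a factor $\lambda>1$, and then to let $\lambda\to1$. So assume that all circumradii in $L$ are at least $\lambda$. For Theorem \ref{sharp}, each component of $X$ is now either a round circle of radius at most $\sqrt{8/5}$, called a \emph{ring}, or has curvature at most some $\kappa<\sqrt{5/8}$. For Theorem \ref{general}, no component is designated a ring.

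The first lemma is standard; compare \cite{DDS}.

\begin{lemma}\label{chord}
If $x,y\in L$ and $0<|x-y|\le2$, then $x$ and $y$ are joined by an arc of $L$ of length less than $\pi$ whose interior lies strictly inside the sphere with diameter $xy$.
\end{lemma}

\begin{proof}
Let $z$ move along $L$ with unit speed, and put $d=|z-x|$. The circle tangent to $L$ at $z$ and passing through $x$ has radius at least $\lambda$. Hence $|d'|\ge\sqrt{1-d^2/(4\lambda^2)}$ while $0<d\le2$. Starting at $y$ in the direction of decreasing $d$, the point therefore reaches $x$ in time less than $\pi$. On the way, the angle $xzy$ starts out obtuse. It is never a right angle, since the circumradius would then be at most $1$.
\end{proof}

Fix a small $\eps>0$. Constants in $O(\cdot)$ depend only on $X$. Choose a finite set $P\subset X$ that contains the ends and cuts $X$ into arcs shorter than $\eps$. The endpoints of such an arc are \emph{neighbors}, so there are $|P|-n/2$ pairs of neighbors. A sphere is \emph{empty} if no point of $P$ is strictly inside it. By thickness and Lemma \ref{chord}:
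\begin{itemize}
\item[(P1)] Any three points of $P$ have circumradius greater than $1$.
\item[(P2)] If distinct $x,y\in P$ are not neighbors and $|x-y|\le2$, then the sphere with diameter $xy$ is not empty.
\end{itemize}

Now perturb $P$, with total displacement less than $\eps$, keeping the points of each ring on a common circle. The perturbation is taken small enough to preserve (P1), (P2) and, for Theorem \ref{sharp}, the conclusions of \S\ref{empty}. Any subset with at most three points from each ring can be moved freely. So assume that in such a subset no three points form a right triangle, no four are coplanar, no five are cospherical, and no simplex has circumradius equal to the truncation radius $s$ chosen below.

Let $r=r(p)$ be the distance from $p$ to $P$. The \emph{Dirichlet cell} of $x\in P$ is $D_x=\{p:|p-x|=r(p)\}$. Each face, edge or vertex of this decomposition is dual to a \emph{Delaunay cell}, the convex hull of the points of $P$ whose cells contain it. Only Delaunay cells whose duals meet $\{r\le s\}$ are considered. They are simplices, polygons formed by all the points of a ring, or pyramids over such polygons.

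For a two-dimensional Delaunay cell $\tau$, let $A$ be its area, $q$ its circumradius and $2h_k$ its side lengths. Let $w_k$ be the signed distance from the $k$th side to the circumcenter, positive in the direction of $\tau$. The weights $b_k=h_kw_k/A$ sum to $1$. For a triangle with opposite angles $\alpha_k$, they are the barycentric coordinates of the circumcenter:
\begin{equation}\label{bary}
b_1=\frac{\sin2\alpha_1}{\sum_k\sin2\alpha_k}=\frac{\cos\alpha_1}{2\sin\alpha_2\sin\alpha_3}=\frac{1-\cot\alpha_2\cot\alpha_3}{2}.
\end{equation}
Let $I_\tau$ be the segment of the dual edge on which $r\le s$. Parametrize it by the signed height $\eta$ above the plane of $\tau$, so that $r^2=q^2+\eta^2>1$.

\section{Slices and Other Faces}\label{faces}

For a constant $m>1/3$, define
$$\psi(r)=\frac{m}{r(r+1)}-\frac16,\qquad g=\psi(1)=\frac m2-\frac16>0.$$
Put $f(h)=(1-h^2)/(r^2-h^2)$ for $h<1$ and $f(h)=0$ for $h\ge1$, suppressing the dependence on $r$. On $I_\tau$ define
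$$S=\sum_kb_kf(h_k),\qquad C_\tau=2A\big(\psi-(\psi+g)S\big).$$

\begin{proposition}\label{reduce}
Suppose $s>1$, $m\le s^3/3$ and $-g\le\psi(s)\le0$. Then
$$\Vol N_s(P)\ge\pi\Big(m+\frac23\Big)\Len(X)+2\pi mn-\sum_\tau\int_{I_\tau}C_\tau\,d\eta-O(\eps).$$
\end{proposition}

\begin{proof}
Compute the volume of $D_x\cap B_x(s)$ in polar coordinates about $x$. It is the integral over all directions of one third of the cube of the radial function. Subtract $m$ from this integrand, and drop the directions in which the radial function equals $s$. On a face at distance $h$ from $x$, solid angle is $h/r^3$ times area. Each face belongs to two cells, so
\begin{equation}\label{polar}
\Vol N_s(P)\ge4\pi m|P|+\sum_F2h\int_F\Big(\frac13-\frac m{r^3}\Big).
\end{equation}
Here $F=D_x\cap D_y\cap\{r\le s\}$ runs over the truncated faces, and $2h=|x-y|$. The faces for which $x$ and $y$ are neighbors are the \emph{Dirichlet slices}.

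Let $o$ be the midpoint of $xy$, so that $|p-o|^2=r^2-h^2$ on $F$. Consider the planar vector field
$$Y(p)=\psi_h(r)\,(p-o),\qquad \psi_h=\psi-(\psi+g)f(h).$$
Its divergence is $r^{-1}\big((r^2-h^2)\psi_h\big)'$, where
$$(r^2-h^2)\psi_h=\begin{cases}(r^2-1)\psi-(1-h^2)g,&h<1,\\ (r^2-1)\psi-(h^2-1)\psi,&h\ge1.\end{cases}$$
Now $(r^2-1)\psi=m(1-1/r)-(r^2-1)/6$ and $\psi'<0$. So in both cases, away from $o$,
$$\frac13-\frac m{r^3}\ge-\Div Y.$$

The field is singular on $F$ only if $h<1$ and $o\in F$. By (P2), $F$ is then a Dirichlet slice, and by general position $o$ is interior to it. In this case $\int_F\Div Y$ exceeds the flux through $\partial F$ by $2\pi(1-h^2)(\psi(h)+g)>0$. After multiplication by $2h$, the excess is
$$4\pi\Big(m(1-h)+h(1-h^2)\big(g-\tfrac16\big)\Big)=4\pi m-\pi\Big(m+\frac23\Big)2h+O(h^3).$$
Subtract this from \eqref{polar} for all $|P|-n/2$ pairs of neighbors. What is left of $4\pi m|P|$ is $\pi(m+\frac23)\Len(X)+2\pi mn-O(\eps)$.

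It remains to subtract $2h$ times the flux through each $\partial F$. On the circular part of $\partial F$ the flux is nonpositive, as $\psi_h(s)\le\psi(s)\le0$. Along $I_\tau$, the outer normal of the face dual to the $k$th side of $\tau$ is the inner normal of that side in $\tau$. The flux density is therefore $w_k\psi_{h_k}$, and $\sum_k2h_kw_k\psi_{h_k}=C_\tau$.
\end{proof}

Since $N_s(P)\subset N_{s+\eps}(X)$, a lower bound for $\Vol N_s(P)$ passes to $\Vol N_s(X)$ as $\eps\to0$.

\section{Density Calculation for Arbitrary Tubes}\label{gensec}

\begin{lemma}\label{triangle}
Let $1<r\le2/\sqrt3$ and $t=r^2-1$. Every triangle of circumradius at most $r$ satisfies
$$S\ge\sigma:=\frac{1-3t}{2(1-t)}.$$
\end{lemma}

\begin{proof}
Write $f_k=f(h_k)=z_k/(z_k+t)$ with $z_k=\max(1-h_k^2,0)$. Note that $f$ is nonincreasing in $h$.

Suppose first that $\alpha_3\ge\pi/2$. Then $b_1,b_2\ge1/2$ by \eqref{bary}, and $f_1,f_2\ge f_3$. Since $\sum b_k=1$, it follows that $S\ge(f_1+f_2)/2$. Moreover $h_1^2+h_2^2\le r^2$, so $z_1+z_2\ge1-t$. Thus
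$$2S\ge\frac{z_1+z_2}{z_1+z_2+t}\ge1-t\ge2\sigma.$$

Now let the triangle be acute, so that all $b_k$ are positive. Enlarging it does not increase $S$, so assume its circumradius is $r$. By \eqref{bary}, the claim is that $\sum_k\Phi(\alpha_k)\ge0$, where
$$\Phi(\alpha)=\big(f(r\sin\alpha)-\sigma\big)\sin\alpha\cos\alpha.$$
Put $\alpha_0=\arcsin(1/r)\in[\pi/3,\pi/2)$. On $[0,\alpha_0]$ the function
$$\Phi(\alpha)=(1-\sigma)\sin\alpha\cos\alpha-tr^{-2}\tan\alpha$$
is concave. If two angles are less than $\alpha_0$, move them apart with fixed sum until the larger equals $\alpha_0$. Their sum exceeds $\pi/2$, so the result is still an acute triangle, and $\sum\Phi(\alpha_k)$ has not increased. After at most two such moves one may assume $\alpha_2,\alpha_3\ge\alpha_0$.

Since $\cot^2\alpha_0=t$, formula \eqref{bary} now gives $b_1\ge(1-t)/2$. Also $\alpha_1\le\pi-2\alpha_0\le\alpha_0$, so $\cos\alpha_1\ge(1-t)/(1+t)$ and
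$$f_1=1-\frac{t}{r^2\cos^2\alpha_1}\ge\frac{1-3t}{(1-t)^2}.$$
Therefore $S=b_1f_1\ge\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Take $s=2/\sqrt3$ and $m=16/39$. Then $g=1/26$ and $\psi(s)=-0.0017\ldots$, so Proposition \ref{reduce} applies. For $1<r\le s$,
$$(1-3t)g-(1+t)\psi=\frac{2(r-1)^2(r+3)}{39(r+1)}\ge0,$$
which says that $\psi\le(\psi+g)\sigma$. By Lemma \ref{triangle}, every $C_\tau$ is nonpositive. Finally, $m+2/3=14/13$.
\end{proof}

\section{Density Calculation for Gentle Tubes}\label{sharpsec}

Let $X$ be gentle. In this section
$$s=\sqrt{8/5},\qquad m=\frac{\sqrt{12}}{\pi}-\frac23=0.435991\ldots,$$
so that
$$g=0.051328\ldots,\qquad\gamma:=\psi(2/\sqrt3)=0.008568\ldots,\qquad\psi(s)=-0.014483\ldots.$$
Proposition \ref{reduce} applies, and $\pi(m+2/3)=\sqrt{12}$. Since $2\pi m>2$, Theorem \ref{sharp} reduces to the following estimate.

\begin{proposition}\label{ends}
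For small $\eps$,
$$\sum_\tau\int_{I_\tau}C_\tau\,d\eta\le2n+O(\eps).$$
\end{proposition}

The proof first restricts the Delaunay cells that can occur. It then bounds each $C_\tau$ by a derivative, and sums the resulting boundary terms.

\subsection{Empty spheres}\label{empty}
Call two points of $P$ \emph{far} if their arc distance, before the perturbation, exceeds $\pi s=3.97\ldots$\,. Far points are more than $2$ apart, by Lemma \ref{chord}.

If some points lie on an empty sphere of radius at most $s$ for arbitrarily small perturbations, then they do so before the perturbation. The same holds for radius exactly $s$. It is therefore enough to prove the next two lemmas with $P\subset X$. The one exception is the case of a ring in Lemma \ref{types}, where the argument applies directly to the perturbed circle.

\begin{lemma}\label{types}
Two points of $P$ on an empty sphere of radius at most $s$ are neighbors, or are far, or belong to a ring that lies entirely on the sphere.
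\end{lemma}

\begin{proof}
Suppose the points are joined by an arc $\Gamma$ of length at most $\pi s<4$. Then $\Gamma\subset X$. A sphere through two points of a circle either passes through the whole circle, or has one of the two open arcs strictly inside it. This settles the case of a ring.

Otherwise $\Gamma$ has curvature at most $\kappa<1/s$. Let $p$ be the center of the sphere, and parametrize $\Gamma$ by arc length with $\Gamma(0)$ farthest from $p$. Suppose $|\Gamma(0)-p|\ge1/\kappa$. Then $\Gamma(0)$ is an interior point and $\Gamma'(0)\perp\Gamma(0)-p$. For $|t|\le\pi/(2\kappa)$ the tangent has turned by at most $\kappa|t|$. So the components of $\Gamma(t)-p$ along $\Gamma(0)-p$ and along $\Gamma'(0)$ have absolute values at least $\cos(\kappa t)/\kappa$ and $|\sin(\kappa t)|/\kappa$. Thus $|\Gamma(t)-p|\ge1/\kappa>s$, and $\Gamma(t)$ is not an endpoint. This makes $\Gamma$ longer than $\pi/\kappa>\pi s$, a contradiction.

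Hence $|\Gamma-p|<1/\kappa$ throughout, and $|\Gamma-p|^2$ is strictly convex. The interior of $\Gamma$ is then strictly inside the sphere, so it contains no point of $P$.
\end{proof}

It follows that every Delaunay edge joins neighbors or far points. Call a Delaunay triangle \emph{wide} if its vertices are mutually far. All other two-dimensional cells are \emph{thin}. A thin cell is a ring polygon or a triangle with exactly one pair of neighbors.

Let $x_1,\dots,x_k$ be mutually far points on a sphere with center $p$ and radius $r$. Put $a_i=x_i-p$. Let $E$ be the matrix with zero diagonal and entries $E_{ij}=\frac14|x_i-x_j|^2-1>0$, and put $e=\sum_{i<j}E_{ij}$. With $J$ the matrix of ones, the Gram matrix of the $a_i$ is
\begin{equation}\label{gram}
(r^2-2)J+2I-2E.
\end{equation}
Its entries have a nonnegative sum. Taking $p$ to be the circumcenter of the triangle when $k=3$, this gives
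\begin{equation}\label{excess}
q^2\ge\frac43+\frac{4e}9\quad(k=3),\qquad r^2\ge\frac32+\frac e4\quad(k=4).
\end{equation}

\begin{lemma}\label{crowd}
Let $\eps$ be small. Suppose $x_1,\dots,x_k\in P$ are mutually far, are not ends, and lie on an empty sphere of radius $r\le s$. Then $k\le3$. If $k=3$ and $r=s$, then $e>1/10$.
\end{lemma}

\begin{proof}
Assume $k$ is $3$ or $4$. Let $T_i$ be a unit tangent at $x_i$. Neither neighbor of $x_i$ is inside the sphere, so $T_i\cdot a_i=O(\eps)$. Put
$$c_{ij}=T_i\cdot(x_j-x_i)=T_i\cdot a_j+O(\eps).$$
The first step is to show that
\begin{equation}\label{slide}
c_{ij}^2+c_{ji}^2\le16.8\,E_{ij}+O(\eps).
\end{equation}
For $E_{ij}\ge0.2$ this follows from $r^2\le1.6$. Otherwise $d=|x_i-x_j|<2.2$. Slide $x_i$ and $x_j$ along $L$ by the signed lengths $\xi=c_{ij}/4.2$ and $\xi'=c_{ji}/4.2$. Each moves by less than $0.31$, so their arc distance stays above $\pi$. By Lemma \ref{chord}, their new squared distance is at least $4$. As the curvature is at most $1$, it is at most
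$$d^2-2\xi c_{ij}-2\xi'c_{ji}+(d+2)(\xi^2+\xi'^2)\le d^2-\frac{c_{ij}^2+c_{ji}^2}{4.2}.$$
This proves \eqref{slide}. With $M=\sum_ja_ja_j^{\mathsf T}$, summation gives
\begin{equation}\label{upper}
\Sigma:=\sum_iT_i^{\mathsf T}MT_i\le16.8\,e+O(\eps).
\end{equation}
The eigenvalues $\lambda_1\ge\lambda_2\ge\lambda_3$ of $M$ are the three largest eigenvalues of \eqref{gram}. Note that $|z^{\mathsf T}Ez|\le e$ for every unit vector $z$.

If $k=3$ and $r=s$, then $\lambda_3\ge3r^2-4-2e=0.8-2e$. So $\Sigma\ge2.4-6e$, and \eqref{upper} gives $e\ge2/19-O(\eps)>1/10$.

If $k=4$, then $e\le0.4$ by \eqref{excess}. Restrict the form \eqref{gram} to the hyperplane $\sum z_i=0$. There its trace is $6+e$, and its largest eigenvalue is at most $2+2e$. Its smallest eigenvalue is at least $2-e$, because $2z_iz_j\le\frac12(z_i+z_j)^2\le\frac12$ for $i\ne j$ and unit vectors $z$ in the hyperplane. By interlacing,
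$$\lambda_3\ge2-e\ge r^2,\qquad\lambda_2+\lambda_3\ge4-e.$$
Let $\nu$ be a unit eigenvector of $M$ for $\lambda_3$. Then $1-(T_i\cdot\nu)^2\ge(a_i\cdot\nu)^2/r^2-O(\eps)$ and $\sum_i(a_i\cdot\nu)^2=\lambda_3$. Hence
$$\Sigma+O(\eps)\ge4\lambda_3+(\lambda_2-\lambda_3)\frac{\lambda_3}{r^2}\ge3\lambda_3+\lambda_2\ge8-3e\ge6.8.$$
But \eqref{upper} gives $\Sigma\le6.72+O(\eps)$, a contradiction.
\end{proof}

\subsection{Integration along the edges}
Write $u=r^2-4/3$ and $v=q^2-4/3$, so that $u=v+\eta^2\le4/15$ on $I_\tau$. Put
$$\Delta(r)=\frac{\psi+g}{r^2}-2\psi=\frac13-\frac{\sqrt3}{\pi r^2}+\frac m{r^3}-\frac m{r(r+1)}.$$
For $1<r\le2/\sqrt3$ and $w=\sqrt{r^2-1}$, define
$$G=\frac1w\int_0^w\Delta\big(\sqrt{1+\xi^2}\big)\,d\xi=\psi(r)+\frac12-\frac{\sqrt3}{\pi}\,\frac{\arctan w}{w}.$$
At $r=2/\sqrt3$ this equals $\gamma$. Extend $G$ continuously by $G=\gamma+u/36$ for $u\ge0$. Let $\dot G$ denote the derivative with respect to $r^2$.

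\begin{lemma}\label{Gfun}
For $0\le u\le4/15$ one has $\psi\le\gamma-u/12$. For $1<r\le s$, away from $r=2/\sqrt3$,
$$0\le G\le\frac1{54},\qquad\dot G\ge0,\qquad G+2(r^2-1)\dot G\le\Delta.$$
\end{lemma}

\begin{proof}
The function $\psi$ is convex in $r^2$, and the first inequality holds at $u=0$ and at $u=4/15$.

Next, $\Delta(1)=0$, and for $r\ge1$,
$$r^4\Delta'(r)=\frac{\sqrt{12}}{\pi}r-3m+m\frac{r^2(2r+1)}{(r+1)^2}\ge\frac23-\frac{5m}4>0.$$
So $G$ is nonnegative and increasing, and $G(s)<0.016<1/54$. For $u<0$ the last inequality of the lemma is an equality, by the definition of $G$. For $u>0$ one has $r^2\Delta\ge g-(\frac53+2u)(\gamma-\frac u{12})$, and hence
\begin{align*}
r^2\big(\Delta-G-2(r^2-1)\dot G\big)&\ge\Big(g-3\gamma-\frac2{81}\Big)-\Big(3\gamma-\frac1{108}\Big)u+\frac{u^2}{12}\\
&\ge0.0009-0.017u+\frac{u^2}{12}>0.\qedhere
\end{align*}
\end{proof}

The squared sides of a wide triangle lie between $4$ and $4s^2<8$, so it is acute. Its largest angle is at least $\pi/3$, and its area is at most that of the equilateral triangle with the same circumcircle. Thus
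\begin{equation}\label{area}
\sqrt3\le A\le\sqrt3\,\big(1+\tfrac34v\big),\qquad v\ge0.
\end{equation}
Moreover $2q^2=\sum_jb_j|x_j-x_i|^2\ge4(1-b_i)$ at each vertex $x_i$. Applying this at two vertices bounds the weight at the third:
\begin{equation}\label{weight}
0<b_k\le q^2-1=\tfrac13(1+3v).
\end{equation}

Define $\chi=3\gamma-u/12+\eta^2/18$, and on $I_\tau$ put
$$Q_\tau(\eta)=\begin{cases}-AG\,\eta,&\tau\text{ thin},\\ (\sqrt3\,\chi-AG)\,\eta,&\tau\text{ wide}.\end{cases}$$

\begin{lemma}\label{edges}
Along $I_\tau$, one has $C_\tau\le Q_\tau'+O(\eps)A$ if $\tau$ is thin, and $C_\tau\le Q_\tau'$ if $\tau$ is wide.
\end{lemma}

\begin{proof}
Let $\tau$ be thin. Sides joining neighbors have $f=r^{-2}+O(\eps)$, and the other sides have $f=0$. The sides joining neighbors have total weight $1$ in a ring polygon, and weight at least $\frac12-O(\eps)$ in a triangle, by \eqref{bary}. So $C_\tau\le-A\Delta+O(\eps)A$. On the other hand $\eta^2\le r^2-1$, so Lemma \ref{Gfun} gives
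$$Q_\tau'=-A(G+2\eta^2\dot G)\ge-A\Delta.$$

Let $\tau$ be wide, so that $C_\tau=2A\psi$. Put $\beta=3\gamma-u/12$, which lies in $(0,3\gamma]$. Since $v$ is constant along $I_\tau$,
$$Q_\tau'=\sqrt3\,\beta-A\big(G+\eta^2/18\big).$$
Lemma \ref{Gfun} gives $2\psi+G+\eta^2/18\le\beta-v/18$. By \eqref{area},
$$A\Big(\beta-\frac v{18}\Big)\le\sqrt3\Big(\beta+\frac{9\gamma v}4-\frac v{18}\Big)\le\sqrt3\,\beta.$$
Together these give $C_\tau\le Q'_\tau$.
\end{proof}

The errors in this lemma sum to $O(\eps)$. Indeed, the area of a thin cell is at most $s$ times the total length of its sides that join neighbors. For each such side, $I_\tau$ lies on the boundary of the corresponding Dirichlet slice, a convex set of perimeter at most $2\pi s$. So $\sum A\Len(I_\tau)$, taken over thin cells, is $O(1)$.

The formula for $Q_\tau$ is odd in $\eta$. Hence $\int_{I_\tau}Q_\tau'$ is the sum of the values of $Q_\tau$ at the two endpoints, provided that at each endpoint $\eta$ is measured in the direction leading out of $I_\tau$. Let $K(p)$ be the sum of these values over all segments $I_\tau$ ending at $p$. Then
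\begin{equation}\label{total}
\sum_\tau\int_{I_\tau}C_\tau\,d\eta\le\sum_pK(p)+O(\eps).
\end{equation}

\subsection{Vertices and ends}
There are two kinds of points $p$ in \eqref{total}.
\begin{itemize}
\item If $r(p)<s$, then $p$ is a vertex of the Dirichlet decomposition. Let $Z_p$ be its Delaunay cell. For each facet of $Z_p$, the value of $\eta$ is the signed distance from the facet to $p$, positive on the inner side.
\item If $r(p)=s$, then a single segment $I_\tau$ ends at $p$, with $\eta>0$. Let $Z_p$ be the convex hull of $\tau$ and $p$.
\end{itemize}
In both cases, summing over the segments ending at $p$,
\begin{equation}\label{cone}
\sum A\eta=3\Vol Z_p.
\end{equation}
The sets $Z_p$ have disjoint interiors (compare \cite{Ed}). This is because $Z_p$ is the subdifferential at $p$ of the convex function
$$p\longmapsto\max\Big(\tfrac12\big(|p|^2-s^2\big),\ \max_{x\in P}\big(p\cdot x-\tfrac12|x|^2\big)\Big).$$

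\begin{lemma}\label{vertices}
If no vertex of $Z_p$ is an end, then $K(p)\le O(\eps)\Vol Z_p$. In any case, $K(p)\le0.024\Vol Z_p$ for small $\eps$.
\end{lemma}

\begin{proof}
By Lemma \ref{types}, the pairs of neighbors in a Delaunay tetrahedron are disjoint. All facets of a pyramid over a ring are thin. So there are three cases for the cells $\tau$ that contribute to $K(p)$.

\emph{Case 1: All are thin.} Then $K(p)=-3G\Vol Z_p\le0$ by \eqref{cone}.

\emph{Case 2: $Z_p$ is a tetrahedron $xx'yz$ in which only $x$ and $x'$ are neighbors.} Its wide facets are $xyz$ and $x'yz$. Let $\eta_1$ and $\eta_2$ be their values of $\eta$. By \eqref{cone},
$$K(p)=-3G\Vol Z_p+W(\eta_1)+W(\eta_2),$$
where $W(\eta)=\sqrt3\,\chi\eta$ is now regarded as a function of $\eta$ with $u$ fixed. Let $A$ and $v$ refer to $xyz$. Let $H$ be the altitude of this triangle at $x$, and $b$ the weight at $x$. Its circumcenter is then at distance $bH$ from $yz$. Since $H\ge\sqrt3/s$, the dihedral angle $\theta$ of $Z_p$ at $yz$ is $O(\eps)$. Rotating the plane of one facet about $yz$ into that of the other gives $\eta_2=bH\sin\theta-\eta_1\cos\theta$. Therefore
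$$\eta_1+\eta_2=\big(bH+O(\eps)\big)\sin\theta,\qquad\Vol Z_p=\tfrac13A\big(H+O(\eps)\big)\sin\theta.$$
The function $W$ is odd, and
$$W'(\eta_1)=\sqrt3\,\big(3\gamma-u/12+\eta_1^2/6\big)=\sqrt3\,(3G-v/6)>0.$$
With \eqref{area} and \eqref{weight}, this yields
$$\frac{W(\eta_1)+W(\eta_2)}{\Vol Z_p}=\frac{3\sqrt3\,b}{A}\Big(3G-\frac v6\Big)+O(\eps)\le(1+3v)\Big(3G-\frac v6\Big)+O(\eps).$$
The right side is at most $3G+O(\eps)$, because $G\le1/54$.

\emph{Case 3: All are wide.} Either $r(p)=s$, or $Z_p$ is a tetrahedron with mutually far vertices. In the latter case $a_i\cdot a_j\le r^2-2<0$ for $i\ne j$. A linear dependence among the four vectors $a_i$ then cannot have coefficients of both signs, so $p\in Z_p$. Thus in both cases every $\eta$ is nonnegative, and $u\ge1/6$ by \eqref{excess}. Since $A\ge\sqrt3$,
\begin{equation}\label{last}
Q_\tau\le\sqrt3\,(\chi-G)\,\eta=\sqrt3\,\Big(2\gamma-\frac{u+v}{18}\Big)\eta.
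\end{equation}
This is at most $0.008A\eta$, so $K(p)\le0.024\Vol Z_p$ by \eqref{cone}.

If no vertex is an end, Lemma \ref{crowd} shows that $r(p)=s$ and $e>1/10$. Then $u=4/15$, and $v>2/45$ by \eqref{excess}. Hence $(u+v)/18>7/405>0.0172>2\gamma$, and \eqref{last} gives $K(p)\le0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ends}]
The total volume of the sets $Z_p$ is $O(1)$. Those having a given end as a vertex lie in the ball of radius $2s$ about that end, whose volume is less than $68$. By Lemma \ref{vertices}, each end therefore adds at most $0.024\cdot68<2$ to the sum in \eqref{total}, and all other terms add $O(\eps)$.
\end{proof}

This completes the proof of Theorem \ref{sharp}.

\section{Conclusions, applications, open cases}

\subsection{Examples}
Parallel cylinders in hexagonal position attain the bound $\pi/\sqrt{12}$. So do the round tori obtained by revolving a hexagonal packing of a half-plane about its boundary line \cite[\S3]{RK}. With Corollary \ref{density}, this determines the optimum for round tori. No restriction on their sizes or their linking is needed, and horn tori are allowed.

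\begin{corollary}
The greatest upper density of a packing of $\R^3$ by round solid tori of tube radius $1$ and arbitrary core radii at least $1$ is $\pi/\sqrt{12}$. The same is true if infinite unit cylinders may be added.
\end{corollary}

\subsection{Rare tight bends}
Theorem \ref{sharp} has no error term for the ends, so tight bends can simply be cut out. Call a point of a thick link $L$ \emph{tight} if it has no neighborhood in $L$ on which the curvature is at most $\sqrt{5/8}$.

\begin{corollary}
Let $L'$ consist of the points of $L$ at arc distance at least $3$ from every tight point. Then, for all $x$ and $R$,
$$\sqrt{12}\,\Len\big(L'\cap B_x(R)\big)\le\Vol B_x(R+4).$$
\end{corollary}

\begin{proof}
Form a piece in $B_x(R+2)$ from $L\cap B_x(R)$, as in Corollary \ref{density}. Intersect it with $L'$ and discard isolated points. The arcs of $L\smallsetminus L'$ have length at least $6$, so the result is a gentle piece. Apply Theorem \ref{sharp}.
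\end{proof}

In particular, the conjecture holds for every thick link in which the length of $L\smallsetminus L'$ has density zero in space.

\subsection{What remains}
The supremum of $\rho^+$ over all thick links lies between $0.9068\ldots$ and $0.9285\ldots$\,. In the proof of Theorem \ref{sharp}, gentleness is used only in Lemma \ref{types}. Without it, two strands that bound a chain of wide triangles may join in a tight U-turn. The chain then stops at a tetrahedron that Lemma \ref{vertices} does not cover, and triangles that are neither thin nor wide appear. Estimates for these cells are what this method lacks for the full conjecture in $\R^3$. The companion conjecture in \cite{RK} for the round three-sphere is not addressed here.

\begin{thebibliography}{99}

\bibitem{BK} A. Bezdek and W. Kuperberg, Maximum density space packing with congruent circular cylinders of infinite length, \emph{Mathematika} 37 (1990), 74--80.

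\bibitem{CKS} J. Cantarella, R. B. Kusner and J. M. Sullivan, On the minimum ropelength of knots and links, \emph{Invent. Math.} 150 (2002), 257--286.

\bibitem{DDS} E. Denne, Y. Diao and J. M. Sullivan, Quadrisecants give new lower bounds for the ropelength of a knot, \emph{Geom. Topol.} 10 (2006), 1--26.

\bibitem{Ed} H. Edelsbrunner, The union of balls and its dual shape, \emph{Discrete Comput. Geom.} 13 (1995), 415--440.

\bibitem{FTK} G. Fejes T\'oth and W. Kuperberg, Blichfeldt's density bound revisited, \emph{Math. Ann.} 295 (1993), 721--727.

\bibitem{GJT} R. Gabbrielli, Y. Jiao and S. Torquato, Dense periodic packings of tori, arXiv:1402.6745 (2014).

\bibitem{GM} O. Gonzalez and J. H. Maddocks, Global curvature, thickness, and the ideal shapes of knots, \emph{Proc. Natl. Acad. Sci. USA} 96 (1999), 4769--4773.

\bibitem{Hales} T. C. Hales, A proof of the Kepler conjecture, \emph{Ann. of Math.} 162 (2005), 1065--1185.

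\bibitem{Klotz} A. R. Klotz, LLM-assisted advances in the ropelength problem, arXiv:2611.14234 (2026).

\bibitem{RK} R. Kusner, On thickness and packing density for knots and links, arXiv:math/0203285 (2002).

\bibitem{WK} W. Kusner, Upper bounds on packing density for circular cylinders with high aspect ratio, arXiv:1309.6996 (2013).

\bibitem{WK2} W. Kusner, On the densest packing of polycylinders in any dimension, arXiv:1405.0497 (2014).

\bibitem{Rogers} C. A. Rogers, The packing of equal spheres, \emph{Proc. London Math. Soc.} (3) 8 (1958), 609--620.

\bibitem{Starostin} E. L. Starostin, On the perfect hexagonal packing of rods, \emph{J. Phys.: Condens. Matter} 18 (2006), S187--S204.

\end{thebibliography}

\end{document}
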